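\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\type}{type}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}
\title[Resolving an embedding by its LR-tableau]{Resolving an Embedding by the Entries in its LR-Tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
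Let $M$ be an embedding of finite length modules over a discrete valuation ring $R$. The entries in the Littlewood-Richardson tableau of $M$ are known to count maps into pickets. We show that they index the summands in a two-term coresolution of $M$ by pickets, and we construct a similar resolution for every rhombic tiling. It follows that the embeddings in $p^n$-bounded modules, together with their tableaux and the lengths of their homomorphism groups, depend only on $R/(p^e)$ if $n\le 4e+4$. They determine this ring if $n\ge 8e$. In particular, the subgroups of $p^n$-bounded abelian groups correspond in this way to invariant subspaces of nilpotent operators for $n\le 8$, but not for $n\ge 16$.
\end{abstract}

\maketitle

Let $R$ be a commutative discrete valuation ring with maximal ideal $(p)$ and residue field $k$. By the work of Green and Klein \cite{klein}, an embedding $M=(A\subset B)$ of $R$-modules of finite length has an LR-tableau. Schmidmeier \cite[Theorem~1]{entries} has shown that the number of entries $\ell$ in row $m$ is a multiplicity in a subfactor of $M$, and also the dimension of a factor of $\Hom(M,P^m_\ell)$, for the picket $P^m_\ell$ defined below. There are versions of this theorem for Klein tableaux \cite{hall} and for socle tableaux \cite{socle}. All of them are equalities between numbers, and these numbers do not determine $M$.

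In this paper the numbers are replaced by an exact sequence from which $M$ can be recovered. Sequences of this kind then tell us how much of the ring $R$ enters into the classification of embeddings.

\begin{definition}
We write $\cS$ for the category of embeddings, and $\cS(n)$ or $\cS_R(n)$ for the full subcategory given by $p^nB=0$. Put $P^m=R/(p^m)$. For $0\le\ell\le m$, the \emph{picket} $P^m_\ell$ is the embedding $(p^{m-\ell}P^m\subset P^m)$; we allow $P^0_0=0$. An embedding of the form $(0\subset B)$ is \emph{void}.
\end{definition}

\begin{theorem}\label{thm-pickets}
Let $M=(A\subset B)$ be an embedding with LR-tableau $\Gamma$. For each box $x$ of $\Gamma$ which carries an entry, let $\ell(x)$ be this entry and $m(x)$ the row of $x$. There is an exact sequence
$$0\longrightarrow M\longrightarrow (0\subset B/A)\oplus\bigoplus_{x}P^{m(x)}_{\ell(x)}\longrightarrow\bigoplus_{x}P^{m(x)-1}_{\ell(x)-1}\longrightarrow 0$$
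such that every map from $M$ to a picket extends to the middle term. The induced sequences of submodules, of ambient modules and of factor modules split.
\end{theorem}

\begin{remark}
The dimension in Schmidmeier's theorem is an alternating sum of lengths of modules $\Hom(M,P)$ with $P$ a picket. It is therefore additive along the sequence, and one recovers his formula box by box. The sequence also shows that there are no test objects besides the pickets:
\end{remark}

\begin{corollary}\label{cor-optimal}
Let $X\in\cS$. The length of $\Hom_\cS(M,X)$ depends only on the LR-tableau of $M$ if and only if $X$ is a direct sum of pickets.
\end{corollary}

Theorem~\ref{thm-pickets} comes from one member of a family of resolutions. To describe the family we fix $n$ and forget the ambient module, keeping only the heights of the elements of $A$.

\begin{definition}
A \emph{valuated module} is an $R$-module $A$ of finite length with a chain of submodules $A=A(0)\supset\dots\supset A(n)=0$ such that $pA(t)\subset A(t+1)$. Morphisms are the $R$-linear maps which respect the chains. A short exact sequence is \emph{proper} if it splits over $R$ and is exact on each $A(t)$. An embedding $M=(A\subset B)$ in $\cS(n)$ defines the valuated module $M^v$ with $A(t)=A\cap p^tB$.

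For $I\subset\{1,\dots,n\}$ put $f_I(t)=|I\cap[1,t]|$. The \emph{pole} $Q_I$ is the module $P^{|I|}$ with $Q_I(t)=p^{f_I(t)}Q_I$.
\end{definition}

\begin{definition}
A \emph{tiling} is a sequence of orderings of $1,\dots,n$, leading from $(1,\dots,n)$ to $(n,\dots,1)$, in which each step replaces two neighbours $i,j$ with $i<j$ by $j,i$. If $J$ is the set of letters to their left, we call the step the \emph{rhombus} $\rho=(J;i,j)$. The initial segments of the orderings, viewed as sets, are the \emph{vertices} of the tiling. (For the pictures behind these words see \cite{elnitsky}.) We abbreviate $Ji=J\cup\{i\}$, and let $h_\rho:Q_{Jj}\to Q_J\oplus Q_{Jij}$ be the map $1\mapsto(1,p)$.
\end{definition}

\begin{theorem}\label{thm-tiling}
Let $A$ be a valuated module, and let $F$ be the module $A$ with the chain $F(t)=p^tA$. For each rhombus $\rho=(J;i,j)$ of a given tiling put
$$\mu_\rho=\dim_k\frac{\Hom(Q_{Jj},A)}{\Im\Hom(h_\rho,A)}.$$
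There is a proper exact sequence
$$0\longrightarrow\bigoplus_\rho Q_{Ji}^{\mu_\rho}\longrightarrow F\oplus\bigoplus_\rho Q_{Jj}^{\mu_\rho}\longrightarrow A\longrightarrow 0$$
such that every map $Q_I\to A$, with $I$ a vertex, lifts to the middle term.
\end{theorem}

For $A=M^v$ and two particular tilings, the $\mu_\rho$ count the entries in the LR-tableaux of $M$ and of its dual (Lemma~\ref{lem-entries}). A different tiling leads to the following result.

Let $R'$ be a second discrete valuation ring, with maximal ideal $(p')$. A bijection between the isomorphism classes in $\cS_R(n)$ and in $\cS_{R'}(n)$ will be called an \emph{isometry} if it preserves the types of $A$, $B$ and $B/A$ and the lengths of all modules $\Hom_\cS(M,N)$.

\begin{theorem}\label{thm-ring}
Let $e\ge1$.
\begin{enumerate}
\item If $n\le 4e+4$ and $R/(p^e)\cong R'/(p'^e)$, then there is an isometry between $\cS_R(n)$ and $\cS_{R'}(n)$ which preserves direct sums and LR-tableaux.
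\item If $n\ge 8e$ and there is an isometry between $\cS_R(n)$ and $\cS_{R'}(n)$, then $R/(p^e)\cong R'/(p'^e)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $p$ be a prime number, $R=\mathbb Z_{(p)}$ and $R'=\mathbb F_p[[T]]$. An isometry between $\cS_R(n)$ and $\cS_{R'}(n)$ exists for $n\le8$, and it can be chosen to match the indecomposable objects. None exists for $n\ge16$.
\end{corollary}

\begin{remark}
The classification of subgroup embeddings goes back to Birkhoff \cite{birkhoff}; see \cite{kvamme} for a survey. Richman and Walker \cite{rw} dealt with $n\le5$, and Ringel and Schmidmeier \cite{rs} with $n\le 6$ for $R=k[[T]]$. Recently Schlegel \cite[Theorem~2.6]{schlegel} has shown that for $n\le6$ a suitable quotient of $\cS(n)$ depends only on $k$. He obtains a bijection between the indecomposables over $R$ and over $k[[T]]$, and so solves Birkhoff's problem. For $n\ge7$ the category $\cS(n)$ is wild \cite{rs-wild}, and we know of no earlier comparison of this kind.

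Theorem~\ref{thm-ring} determines the required exponent $e$ up to a factor of about two. We do not decide the cases $9\le n\le15$ in the corollary, and part (2) does not exclude bijections which change the lengths of homomorphism groups.
\end{remark}

\begin{remark}
For $R=k[[T]]$, a quotient of $\cS(n)$ is the module category of the preprojective algebra of type $A_{n-1}$ \cite{rz}. There the poles of a tiling correspond to the cluster-tilting module of a reduced word \cite{birs,gls}, and the $\mu_\rho$ to Lusztig data \cite{bk}. Theorem~\ref{thm-tiling} and Section~\ref{sec-pres} are modelled on that theory, and for this ring they should be seen as a translation of it. We give direct proofs, since Theorem~\ref{thm-ring} needs rings which contain no field. The reduction modulo $p^e$ in Section~\ref{sec-change} is in the spirit of Maranda's theorem on lattices \cite{maranda}.
\end{remark}

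\section{Valuated modules}

We follow the conventions of \cite{entries}: the parts of a partition are the columns of its diagram, and the LR-tableau of $(A\subset B)$ has the entry $\ell$ in those boxes of $\type(B/p^\ell A)$ which are not in $\type(B/p^{\ell-1}A)$. Such an entry occurs only in rows $m\ge\ell$. Intervals are sets of integers, and $B[p^m]$ is the kernel of $p^m$ on $B$.

The passage from embeddings to valuated modules is well known \cite{rw,kvamme}. We need it in the following form, where $A(n+1)=0$.

\begin{lemma}\label{lem-val}
\begin{enumerate}
\item For $M=(A\subset B)$ and $M'=(A'\subset B')$ in $\cS(n)$, restriction gives an exact sequence
$$0\to\Hom_R(B/A,B')\to\Hom_\cS(M,M')\to\Hom(M^v,M'^v)\to0.$$
\item Each valuated module $A$ is of the form $M_0^v$ for an embedding $M_0$ without void summands, which is unique up to isomorphism. The multiplicity of $P^m$ in the ambient module of $M_0$ is the length of
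$$U_m(A)=\{a\in A(m-1):pa\in A(m+1)\}/A(m).$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Only surjectivity needs proof. Decompose $B'$ into cyclic modules. A component $A\to P^m$ of a morphism vanishes on $A\cap p^mB$. It extends to $B/p^mB$ because $P^m$ is injective over $R/(p^m)$.

2. Embed $A/A(t)$ in a free $R/(p^t)$-module $B_t$, and $A$ diagonally in $B=B_1\oplus\dots\oplus B_n$. An element of $A(s)$ has image zero in $B_t$ for $t\le s$. For $t>s$ its image is killed by $p^{t-s}$, so it lies in $p^sB_t$. An element outside $A(s)$ has nonzero image in $B_s$. Hence $A\cap p^sB=A(s)$. Removing void summands gives $M_0$, whose ambient module we call $B$ again.

An endomorphism of $M_0$ which vanishes on $A$ factors through a void embedding, so it lies in the radical. With part 1 this gives uniqueness.

Give $B$ the chain $p^tB$. The length of $U_m(B)$ is the multiplicity of $P^m$ in $B$, and $U_m(A)\subset U_m(B)$. Every class in $U_m(B)$ has a representative $p^{m-1}b$ with $p^mb=0$. If the class is not in $U_m(A)$, then $p^{m-1}b\notin A+p^mB$. In that case $b$ generates a summand $P^m$ of $B/(A+p^mB)$, so $P^m_0$ is a summand of $M_0$, a contradiction.
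\end{proof}

Every cyclic valuated module is a pole, and is determined by the lengths of the $A(t)$. For example, $(P^m_\ell)^v=Q_{(m-\ell,m]}$. Evaluation at $1$ identifies $\Hom(Q_I,A)$ with
$$A_I=\{a\in A:p^{f_I(t)}a\in A(t)\text{ for all }t\}.$$
Put $d_I=\len A_I$. We have $A_{[1,m]}=A[p^m]$ and $A_{(t,n]}=A(t)$. Moreover, $A_I\subset A_{I'}$ if $f_I\le f_{I'}$, and $pA_I\subset A_{I'}$ if $f_I\le f_{I'}+1$.

For a rhombus $\rho=(J;i,j)$ it follows that $A_J\subset A_{Jj}\subset A_{Ji}\subset A_{Jij}$ and $pA_{Jij}\subset A_{Jj}$. The number $\mu_\rho$ is the dimension of the $k$-space
$$E_\rho=A_{Jj}/(A_J+pA_{Jij}).$$
Since $\min(f_{Jij},f_J+1)=f_{Ji}$, the map $A_{Jij}\oplus A_J\to A_{Jj}$, $(a,b)\mapsto pa+b$, has kernel isomorphic to $A_{Ji}$. Thus
\begin{equation}\label{eq-mu}
\mu_\rho=d_{Ji}+d_{Jj}-d_J-d_{Jij}.
\end{equation}

Let $*$ be the duality for modules of finite length. It takes $M=(A\subset B)$ to $M^*=((B/A)^*\subset B^*)$, and $P^m_\ell$ to $P^m_{m-\ell}$. The next lemma restates the computation in \cite{entries}.

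\begin{lemma}\label{lem-entries}
Let $M\in\cS(n)$, $1\le\ell<m\le n$ and $\rho=(J;\ell,m)$. The number $\mu_\rho$ for $M^v$ counts the entries $\ell$ in row $m$ of the LR-tableau of $M$ if $J=[1,\ell)\cup(m,n]$, and of $M^*$ if $J=(\ell,m)$.
\end{lemma}

\begin{proof}
Put $\lambda_M(u,v)=\len B/(p^uA+p^vB)$. The number of entries $\ell$ in row $m$ for $M$ is
$$\lambda_M(\ell,m)-\lambda_M(\ell,m-1)-\lambda_M(\ell-1,m)+\lambda_M(\ell-1,m-1).$$
Let $u\le v$. For $I=[1,u]\cup(v,n]$ we have $A_I=\{a:p^ua\in p^vB\}$, so $d_I=\lambda_M(u,v)+\len A-\len B/p^vB$. Also
$$\lambda_{M^*}(u,v)=\len\{b\in B[p^v]:p^ub\in A\}=d_{(u,v]}+\len B[p^u].$$
Both claims now follow from \eqref{eq-mu}.
\end{proof}

\section{Tilings}

In this section we prove Theorem~\ref{thm-tiling}. For an ordering $w$ with initial segments $\emptyset=W_0\subset\dots\subset W_n$ define
$$A^w(t)=\sum_{a=0}^n p^{f_{W_a}(t)}A_{W_a}\;\subset\;A(t).$$
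This is $p^tA$ for the first ordering of a tiling, and $A(t)$ for the last one. We first identify $E_\rho$ with a subfactor of $A$.

\begin{proposition}\label{prop-layer}
Suppose that the rhombus $\rho=(J;i,j)$ leads from $w$ to $w'$. Then $A^w(t)\subset A^{w'}(t)$, with equality unless $i\le t<j$. For $i\le t<j$, multiplication by $p^{f_J(t)}$ induces an isomorphism
$$E_\rho\longrightarrow A^{w'}(t)/A^w(t).$$
\end{proposition}

\begin{proof}
The step replaces the segment $Ji$ by $Jj$. For each $t$, the number $f_{Ji}(t)$ equals $f_{Jij}(t)$ or $f_J(t)+1$. Since $A_{Ji}\subset A_{Jij}$ and $pA_{Ji}\subset A_J$, we get
$$A^{w'}(t)=A^w(t)+p^{f_{Jj}(t)}A_{Jj}.$$
Unless $i\le t<j$ we have $f_{Jj}(t)=f_{Ji}(t)$, and the last term lies in $A^w(t)$. For $i\le t<j$ we have $f_{Jj}(t)=f_J(t)=f_{Jij}(t)-1$, so the map in the statement is well defined and onto.

To see that it is injective we count lengths along the whole tiling. Fix $t$. For an ordering $w=(x_1,\dots,x_n)$ let $s(w)$ be the sum of $d_{W_a}-d_{W_{a-1}}$ over all $a$ with $x_a\le t$. By \eqref{eq-mu}, a step $(J;i,j)$ lowers $s$ by $\mu_\rho$ if $i\le t<j$, and leaves it unchanged otherwise. The first value of $s$ is $\len A[p^t]=\len A-\len p^tA$, and the last one is $\len A-\len A(t)$. Hence the $\mu_\rho$ with $i\le t<j$ add up to $\len A(t)/p^tA$. So do the lengths of the corresponding factors $A^{w'}(t)/A^w(t)$. Therefore each of our surjections is bijective.
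\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tiling}]
For each ordering $w$ of the tiling we construct a morphism $\pi$ from $T=F\oplus\bigoplus Q_{Jj}^{\mu_\rho}$ to $A$, the sum being over the rhombi before $w$. It will be the identity on $F$ and satisfy:
\begin{enumerate}
\item[(a)] $\pi(T_I)=A_I$ for each initial segment $I$ of $w$ or of an earlier ordering;
\item[(b)] $\pi(T(t))=A^w(t)$ for all $t$;
\item[(c)] the kernel $K$ of $\pi$, with $K(t)=K\cap T(t)$, is isomorphic to $\bigoplus Q_{Ji}^{\mu_\rho}$.
\end{enumerate}
For the last ordering this is the assertion. For the first one take $T=F$.

Let $\rho=(J;i,j)$ lead from $w$ to $w'$. Choose elements $a_s\in A_{Jj}$ which represent a basis of $E_\rho$. Put $T'=T\oplus\bigoplus_sRu_s$ with $Ru_s=Q_{Jj}$, and extend $\pi$ by $\pi(u_s)=a_s$. From $A_{Jj}=\sum_sRa_s+A_J+pA_{Jij}$ we obtain (a) and (b) for $w'$.

As $a_s\in A_{Ji}$, there is $v_s\in T_{Ji}$ with $\pi(v_s)=a_s$. Then $z_s=u_s-v_s$ lies in $T'_{Ji}$, and the new kernel is $K\oplus\bigoplus_sRz_s$ with $Rz_s\cong P^{|J|+1}$. Suppose that $x=y+\sum r_sz_s$, with $y\in K$, lies in $T'(t)$. Then $r_s\in(p^{f_{Jj}(t)})$ and $y-\sum r_sv_s\in T(t)$, whence $\sum r_sa_s\in A^w(t)$. If $i\le t<j$, Proposition~\ref{prop-layer} gives $r_s\in(p^{f_J(t)+1})$. So $r_s\in(p^{f_{Ji}(t)})$ in every case. It follows that $\sum r_sz_s\in T'(t)$ and $y\in K(t)$. This proves (c) for $w'$.
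\end{proof}

\section{Duality}

The \emph{interval tiling} first moves $1$ to the right end, then moves $2$ to the right until it is next to $1$, and so on. Its rhombi are $((\ell,m);\ell,m)$ for $\ell<m$, and its vertices are the intervals.

\begin{proof}[Proof of Theorem~\ref{thm-pickets}]
Let $M\in\cS(n)$, and let $\mu^m_\ell$ be the number of entries $\ell$ in row $m$. We construct the dual sequence, which ends in $N=M^*=(U\subset B^*)$. Put
$$X_0=(U\subset U)\oplus\bigoplus_{\ell<m}(P^m_{m-\ell})^{\mu^m_\ell},\qquad X_1=\bigoplus_{\ell<m}(P^{m-1}_{m-\ell})^{\mu^m_\ell}.$$
By Lemma~\ref{lem-entries} and Theorem~\ref{thm-tiling} for the interval tiling, there is a proper sequence $0\to X_1^v\to X_0^v\to N^v\to0$.

Lift its last map to $X_0\to N$ (Lemma~\ref{lem-val}), and add the inclusion of $Z_0=(0\subset B^*)$ in $N$. The resulting epimorphism $X_0\oplus Z_0\to N$ splits on submodules and on ambient modules. So its kernel has valuated module $X_1^v$, and by Lemma~\ref{lem-val} we get an exact sequence
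$$0\to X_1\oplus Z_1\to X_0\oplus Z_0\to N\to0$$
with $Z_1$ void. A map from a picket to $N$ factors through a picket in $\cS(n)$. By Theorem~\ref{thm-tiling} it lifts up to a map which vanishes on the submodule, and such a map factors through $Z_0$. Hence all maps from pickets lift.

For any embedding we have
\begin{equation}\label{eq-factor}
\len p^t(B/A)=\len p^tB-\len(A\cap p^tB).
\end{equation}
Both terms on the right are additive along our sequence. The sequence of factor modules is therefore pure, and splits. Maps to a void embedding are maps from the factor module, so the projection onto $Z_1$ extends to the middle term. We may thus cancel $Z_1$, and obtain $0\to X_1\to X_0\oplus Z\to N\to0$ with $Z$ void.

Let $r_m=\sum_\ell\mu^m_\ell$, and let $g_m$ be the multiplicity of $P^m$ in $B/A$. The multiplicities of $P^m$ in the ambient modules of $N$, $X_0$ and $X_1$ are
$$g_m+r_m-r_{m+1},\qquad g_m+r_m-\mu^m_m,\qquad r_{m+1}-\mu^{m+1}_{m+1}.$$
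So $P^m_0$ occurs $\mu^m_m-\mu^{m+1}_{m+1}$ times in $Z$. Add the identity map of $\bigoplus_m(P^{m-1}_0)^{\mu^m_m}$ to the first two terms, and dualize.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-optimal}]
The length of $\Hom_\cS(M,P^m_\ell)$ is $\lambda_M(\ell,m)$, which can be read off from the tableau. Conversely, let $0\to X\to X^0\to X^1\to0$ be the sequence in Theorem~\ref{thm-pickets} for $X$. The tableau of $P^m_\ell$ is that of $P^{m-1}_{\ell-1}$ with one more box, so $X^0$ and $X\oplus X^1$ have the same tableau. If $\len\Hom_\cS(-,X)$ takes the same value on them, then $\Hom_\cS(X^0,X)\to\End X$ is onto. Hence $X$ is a summand of $X^0$.
\end{proof}

\section{Presentations}\label{sec-pres}

Fix a tiling, and let $\mathcal T$ be the category of direct sums of the poles at its vertices. The sets $[1,m]$ and $(n-m,n]$, for $0\le m\le n$, are the \emph{boundary vertices}. A \emph{proper monomorphism} is the first map in a proper exact sequence.

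\begin{lemma}\label{lem-inj}
A morphism $\varphi:A'\to A$ is a proper monomorphism if and only if each map $A'\to Q_L$, with $L$ a boundary vertex, factors through $\varphi$.
\end{lemma}

\begin{proof}
We have $\Hom(A,Q_{[1,m]})=\Hom_R(A/A(m),P^m)$ and $\Hom(A,Q_{(n-m,n]})=\Hom_R(A,P^m)$. So the condition says that all maps $A'/A'(m)\to A/A(m)$ are injective, and that $\varphi$ is a split monomorphism over $R$.
\end{proof}

The next lemma rests on the fact that any two vertices are strongly separated in the sense of \cite{lz}; compare the rank one modules in \cite{jks}.

\begin{lemma}\label{lem-rigid}
If $0\to T\to A\to A''\to0$ is proper, $T\in\mathcal T$ and $I$ is a vertex, then $A_I\to A''_I$ is onto.
\end{lemma}

\begin{proof}
Write $f=f_I$. Lift a given element of $A''_I$ to $a\in A$ with $p^{|I|}a=0$. There are $y_t\in T$ with $p^{f(t)}a-y_t\in A(t)$, and we can take $y_0=y_n=0$. Then
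$$y_{t+1}-y_t\in T(t)\ \text{ if }t+1\notin I,\qquad y_{t+1}-py_t\in T(t+1)\ \text{ if }t+1\in I.$$
It suffices to find $z\in T$ with $p^{f(t)}z-y_t\in T(t)$ for all $t$, for then $a-z\in A_I$. We can do this for each summand separately, so let $T=Q_{I'}$ and lift the $y_t$ to $R$.

Put $g=f_{I'}-f$. In the quotient field of $R$ consider the cosets $C_t=p^{-f(t)}y_t+p^{g(t)}R$. We need a common point; it will lie in $C_0=R$. By the displayed relations, consecutive cosets meet, so one of the two contains the other.

Let $x\in I\setminus I'$ and $x'\in I'\setminus I$. If $I$ belongs to an earlier ordering than $I'$, then $x$ and $x'$ are exchanged in between, so $x<x'$. If it belongs to a later one, then $x'<x$. Hence $g$ is monotone on each of two intervals which cover $[0,n]$. If $g$ first rises and then falls, the smallest coset lies in all the others. If it first falls and then rises, every coset contains $C_0$ or $C_n$, and so contains $0$.
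\end{proof}

A \emph{presentation} is a proper monomorphism $T_1\to T_0$ which lies in the radical of $\mathcal T$.

\begin{proposition}\label{prop-pres}
Taking cokernels gives a bijection between the isomorphism classes of presentations and those of valuated modules.
\end{proposition}

\begin{proof}
The module $F$ in Theorem~\ref{thm-tiling} is a sum of poles $Q_{[1,m]}$. So each $A$ is the cokernel of a proper monomorphism in $\mathcal T$, and splitting off an isomorphism leaves a presentation. Let $T$ be the sum of the poles at all vertices. By Lemma~\ref{lem-rigid}, the functor $\Hom(T,-)$ turns any presentation of $A$ into a minimal projective resolution of $\Hom(T,A)$ over the Artin algebra $\End T$. Such a resolution is unique up to isomorphism.
\end{proof}

\section{Changing the ring}\label{sec-change}

We prove the first part of Theorem~\ref{thm-ring}. An isometry restricts to smaller values of $n$, so we may assume that $n=4e+4$.

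For vertices $I,J$ put $c(I,J)=\max_t(f_J(t)-f_I(t))$. The morphisms $Q_I\to Q_J$ are the multiplications by elements of $\cO(I,J)=(p^{c(I,J)})$. In the category $\cO$ formed by these ideals of $R$ we consider three ideals:
\begin{itemize}
\item $\fz(I,J)=(p^{|J|})$, the elements which act as zero;
\item the radical $\fr$, with $\fr(I,J)=\cO(I,J)$ for $I\ne J$ and $\fr(I,I)=(p)$;
\item $\fb(I,J)=\sum_L\cO(L,J)\,\cO(I,L)$, where $L$ runs through the boundary vertices.
\end{itemize}
Taking $L=\emptyset$ shows that $\fz\subset\fb$.

\begin{lemma}\label{lem-good}
There is a tiling with three distinct vertices $I_1,I_2,I_3$ such that $p^{e+1}\cO\subset\fb$, and such that $p^e\fr(I,J)\subset\fb(I,J)$ unless $(I,J)$ is one of $(I_1,I_2)$, $(I_2,I_3)$, $(I_3,I_1)$.
\end{lemma}

\begin{proof}
For $|I|=a$ put
$$D(I)=|I\cap(a,n]|,\qquad D'(I)=|I\cap[1,n-a]|.$$
Then $c(I,L)+c(L,I)$ equals $D(I)$ for $L=[1,a]$, and $D'(I)$ for $L=(n-a,n]$. Hence $\fb(I,I)$ contains $p^{D(I)}$ and $p^{D'(I)}$. Call $I$ \emph{good} if $D(I)\le e$ or $D'(I)\le e$. If an element of $\cO$ factors through a good vertex, then its product with $p^e$ lies in $\fb$.

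Consider the ordering $w$ made of the three blocks
\begin{gather*}
(1,\,n,\,2,\,n-1,\dots,e,\,n-e+1),\qquad(2e+1,\,2e+2,\,2e+3,\,2e+4),\\
(2e+5,\,2e,\dots,n-e-1,\,e+2,\,n-e,\,e+1).
\end{gather*}
Let $w'$ arise from $w$ by reversing the middle block, and let $G$ be the set of letters in the first block. We claim that $D\le e$ on the initial segments of $w$, and $D'\le e$ on those of $w'$.

For a segment of size $a\le2e$ we have $D=\lfloor a/2\rfloor$ and $D'=\lceil a/2\rceil$. For $2e\le a\le2e+4$ we have $D=e$ in $w$ and $D'=e$ in $w'$. Now let the complement $V$ of the segment have size $b\le2e$. Then $D=|V\cap[1,n-b]|$ and $D'=|V\cap(b,n]|$, so there is nothing to show if $b\le e$. If $b=e+j$ with $j>0$, then $V$ contains the last $2j$ letters. Of these, $j$ are at most $b$ and $j$ exceed $n-b$. So $D,D'\le e$, and the claim holds.

Take a tiling which passes through $w$, and then goes to $w'$ by the interval tiling of the middle block. Along any tiling, $D$ increases weakly and $D'$ decreases weakly on the segments of a given size. Thus all segments up to $w$, and all segments from $w'$ on, are good. The only remaining vertices are
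$$I_1=G\cup\{2e+2\},\quad I_2=G\cup\{2e+3\},\quad I_3=G\cup\{2e+2,2e+3\}.$$
They have $D=e+1$. This gives $p^{e+1}\cO\subset\fb$, and settles the pairs $(I_s,I_s)$. Finally, the generators $p$, $p$, $1$ of $\cO(I_2,I_1)$, $\cO(I_1,I_3)$, $\cO(I_3,I_2)$ factor through the good vertices $G\cup\{2e+1\}$, $G\cup\{2e+1,2e+2\}$, $G\cup\{2e+3,2e+4\}$, respectively.
\end{proof}

We fix this tiling. From now on $\cO$ and its ideals are restricted to nonempty vertices. Define two more ideals,
$$\fk=\{x\in\fr:p^ex\in\fb\},\qquad\fn=p^e\fk+\fz\;\subset\;\fk.$$
Call a pair $(I,J)$ \emph{critical} if $\fk(I,J)\ne\fr(I,J)$. In that case $\fk(I,J)=p\,\fr(I,J)$. Each vertex is the source of at most one critical pair and the target of at most one. It follows that $\fr^2\subset\fk$. Indeed, if $(I,J)$ is critical and $I'\neq I,J$, then $(I,I')$ is not critical; and a product through $I'=I$ or $I'=J$ lies in $p\fr$. All these ideals are given by powers of $p$ whose exponents do not depend on $R$.

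For finite families $X,Y$ of vertices, let $Q_X$ and $Q_Y$ be the sums of the corresponding poles. We write $\cO(X,Y)$, $\fr(X,Y)$, and so on, for the modules of matrices. A matrix $\varphi\in\fr(X,Y)$ is \emph{admissible} if it defines a presentation $Q_X\to Q_Y$. We denote the cokernel by $A_\varphi$.

\begin{lemma}\label{lem-negligible}
Let $\varphi\in\fr(X,Y)$ be admissible and $\theta\in\fn(X,Y')$. Then, as morphisms, $\theta=\eta\varphi$ for a radical map $\eta:Q_Y\to Q_{Y'}$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ has a single nonzero entry, lying in $p^e\fk(I,J)$. This entry is a composition $Q_I\to Q_L\to Q_J$ with $L$ a boundary vertex. If $J$ is not a boundary vertex, the second map is radical. Otherwise we can take $L=J$ and let the second map be $p$. By Lemma~\ref{lem-inj}, the map $Q_X\to Q_L$ factors through $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ring}(1)]
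Choose $p'$ so that the given isomorphism $R/(p^e)\to R'/(p'^e)$ takes $p$ to $p'$.

\smallskip
\emph{Step 1: A normal form modulo $\fk$.} Modulo $\fk$, a matrix $\varphi\in\fr(X,Y)$ consists of one block over $k$ for each critical pair. These blocks occupy disjoint sets of rows and of columns. Since $\fr^2\subset\fk$, their ranks are invariant under automorphisms of $Q_X$ and $Q_Y$. After row and column operations we have $\varphi=\varepsilon+\psi$ with $\psi\in\fk(X,Y)$ and $\varepsilon$ \emph{standard}. This means that $\varepsilon$ has the form $p^{c(I,J)}\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ in the block of each critical pair $(I,J)$, where $1$ is an identity matrix, and is zero elsewhere.

For standard matrices $\varepsilon\in\fr(X,Y)$ and $\tilde\varepsilon\in\fr(\tilde X,\tilde Y)$ let
$$\cE=\{(g,h)\in\cO(Y,\tilde Y)\times\cO(X,\tilde X):g\varepsilon-\tilde\varepsilon h\in\fk(X,\tilde Y)\}.$$
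For $\psi\in\fk(X,Y)$ and $\tilde\psi\in\fk(\tilde X,\tilde Y)$ there is the linear map
$$\Delta_{\psi,\tilde\psi}:\cE/p^e\cE\longrightarrow(\fk/\fn)(X,\tilde Y),\qquad(g,h)\mapsto g(\varepsilon+\psi)-(\tilde\varepsilon+\tilde\psi)h.$$
It depends only on the classes of $\psi$ and $\tilde\psi$ modulo $\fn$.

\smallskip
\emph{Step 2: These data depend only on $R/(p^e)$.} The module $\cE$ is defined by congruences modulo $p$ between entries of $g$ and $h$ which belong to pairs $(I,I)$. Each congruence has the form $x\equiv0$ or $x\equiv y$, and no entry occurs in two of them. So $\cE$ has an explicit basis: take $p$ for a congruence of the first kind, $(1,1)$ and $(p,0)$ for one of the second kind, and $p^{c(I,J)}$ for each other entry.

All of this makes sense with the polynomial ring $\mathbb Z[\pi]$ and $\pi$ in place of $R$ and $p$. The explicit bases show that $\cE/p^e\cE$, $\fk/\fn$ and the formula for $\Delta$ arise from the corresponding objects over $\mathbb Z[\pi]$ by tensoring with $R/(p^e)$. We may therefore identify them for $R$ and for $R'$.

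Two further properties are respected by this identification. First, $g$ and $h$ define isomorphisms if and only if their blocks at the pairs $(I,I)$ are invertible modulo $p$. Second, by Lemma~\ref{lem-inj} and Nakayama's lemma, $\varepsilon+\psi$ is admissible if and only if it induces surjections from $\Hom(Q_Y,Q_L)\otimes k$ to $\Hom(Q_X,Q_L)\otimes k$ for all boundary vertices $L$. This condition involves only $\varepsilon+\psi$ modulo $p\cO+\fz$.

\smallskip
\emph{Step 3: Isomorphism classes.} Let $\varphi=\varepsilon+\psi$ and $\tilde\varphi=\tilde\varepsilon+\tilde\psi$ be admissible. We claim that $A_\varphi\cong A_{\tilde\varphi}$ if and only if the kernel of $\Delta_{\psi,\tilde\psi}$ contains a pair of isomorphisms. If the cokernels are isomorphic, Proposition~\ref{prop-pres} gives isomorphisms $g,h$ with $g\varphi-\tilde\varphi h\in\fz$, and this pair lies in the kernel. Conversely, let $g\varphi-\tilde\varphi h\in\fn$. By Lemma~\ref{lem-negligible} we have $(g-\eta)\varphi=\tilde\varphi h$ as morphisms, with $\eta$ radical. So the two presentations are isomorphic.

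With Step 2 and Proposition~\ref{prop-pres} we obtain a bijection $\Phi$ between the isomorphism classes of valuated modules over $R$ and over $R'$. It preserves the families $X$ and $Y$. It also preserves direct sums, since a direct sum of standard matrices is standard up to the order of the rows and columns.

\smallskip
\emph{Step 4: Homomorphisms.} There is an exact sequence
$$0\to\Hom(A_\varphi,A_{\tilde\varphi})\to\Hom(Q_Y,A_{\tilde\varphi})\to\Hom(Q_X,A_{\tilde\varphi})\to\cO(X,\tilde Y)/\fw\to0,$$
where $\fw=\cO(Y,\tilde Y)\varphi+\tilde\varphi\,\cO(X,\tilde X)+\fz(X,\tilde Y)$. Here we use Lemma~\ref{lem-rigid}, which also shows that the lengths of the two middle terms depend only on the four families.

By Lemma~\ref{lem-negligible}, $\fw$ contains $\fn$. The length of $\cO/(\fw+\fk)$ is that of $\cO/\fr$ plus, for each critical pair, the number of zero columns in the block of $\varepsilon$ times the number of zero rows in the block of $\tilde\varepsilon$. The module $\fk/(\fw\cap\fk)$ is the cokernel of $\Delta_{\psi,\tilde\psi}$. Hence $\Phi$ preserves the lengths of all homomorphism groups.

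\smallskip
\emph{Step 5: Embeddings.} The bijection $\Phi$ fixes the poles at the boundary vertices. So it preserves the type of $A$ and the lengths of the $A(t)$. It therefore fixes every pole, and preserves all numbers $d_I$. In particular it preserves $\len U_m(A)=d_{\{m\}\cup(m+1,n]}-d_{(m,n]}$.

By Lemma~\ref{lem-val}(2), an embedding $M$ is determined by $M^v$ and the type of $B$, and the same types are possible for $M^v$ and for $\Phi(M^v)$. Thus $\Phi$ extends to a bijection on embeddings which preserves the type of $B$ and direct sums. It preserves the type of $B/A$ by \eqref{eq-factor}, and it is an isometry by Lemma~\ref{lem-val}(1). The entries $\ell$ in rows $m>\ell$ of the LR-tableau are preserved by \eqref{eq-mu} and Lemma~\ref{lem-entries}. Those in row $\ell$ are then determined by the type of $A$.
\end{proof}

\section{Recovering the ring}

We prove the second part of Theorem~\ref{thm-ring}, and may assume that $n=8e$. Let $\Phi$ be an isometry. We attach to embeddings the properties of their valuated modules, and write $[M,N]=\len\Hom(M^v,N^v)$. By Lemma~\ref{lem-val}(1), $\Phi$ preserves $[M,N]$. By \eqref{eq-factor} it preserves the lengths of the $A(t)$. So it takes embeddings with valuated module $Q_I$ to embeddings of the same kind, and preserves all numbers $d_I$.

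Put $q=p^e$ and $\Lambda=R/(q)$. We will find the lattice of submodules of $\Lambda^3$ inside $\cS(n)$. For $1\le s\le4$ let $I_s=[1,(s-1)e]\cup((2s-1)e,n]$ and
$$A^s=A_{I_s}=\{a\in A:q^{s-1}a\in A((2s-1)e)\}.$$

\begin{definition}
A valuated module $A$ is \emph{framed} if it has type $(5e,4e,4e,4e)$, each $A^s$ contains $qA$, and the first three of the submodules $V_s=A^s/qA$ are pairwise complementary in $V=A/qA\cong\Lambda^4$. Its \emph{system} is $(V;V_1,\dots,V_4,H)$, where $H=A[q^4]/qA$.
\end{definition}

Here $H$ is a free summand of rank $3$, and $V_4\subset H$. The inclusion $qA\subset A^s$ says that $A_I=A$ for $I=[1,se]\cup((2s-1)e,n]$. Also $A^r\cap A^s=A_I$, where $f_I=\min(f_{I_r},f_{I_s})$. So being framed is a condition on the numbers $d_I$, and is preserved by $\Phi$ and $\Phi^{-1}$.

Let $\kappa$ be the length of $\Hom_R(A,qA)$ for $A$ of this type.

\begin{lemma}\label{lem-system}
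For framed $A$ and $\tilde A$, the length of $\Hom(A,\tilde A)$ is at most $\kappa$ plus the length of the module of maps between their systems. Given pairwise complementary submodules $V_1,V_2,V_3$ of $V$ and any $V_4\subset H$, there is a framed $A$ with this system for which equality holds for all $\tilde A$.
\end{lemma}

\begin{proof}
A morphism induces a map of systems, which is zero only if the morphism has image in $q\tilde A$. This gives the inequality. For the second claim let $U_s\subset A$ be the preimage of $V_s$, and put
$$A(t)=p^tA+\sum_{s=1}^4p^{f_{I_s}(t)}U_s.$$
Since $|I_s|=(8-s)e$ and $q^4U_4=0$, we have $A(n)=0$. At $t=(2s-1)e$ we have $f_{I_s}(t)=(s-1)e$, and $f_{I_r}(t)\ge se$ for $r\ne s$. As $qA\subset U_s$, it follows that $A(t)=q^{s-1}U_s$. Hence $A^s=U_s+A[q^{s-1}]=U_s$.

A map of systems respects $H$, so it lifts to an $R$-linear map $A\to\tilde A$. Every such lift takes $U_s$ into $\tilde A^s$, and is therefore a morphism.
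\end{proof}

We call the valuated modules constructed in this proof \emph{generated}.

For framed $A$ we can write $V=W\oplus W$ with $W\cong\Lambda^2$, in such a way that $V_1$ and $V_2$ are the two summands and $V_3$ is the diagonal. Then $H$ is the kernel of a surjective form $(w,w')\mapsto a(w)+b(w')$. Call $A$ \emph{generic} if the map $W\to\Lambda^2$ with components $a$ and $b$ is bijective. A map of systems has the form $g\oplus g$, where
\begin{equation}\label{eq-scalar}
\tilde ag=\lambda a,\qquad\tilde bg=\lambda b\qquad\text{for a unique }\lambda\in\Lambda.
\end{equation}

\begin{lemma}\label{lem-generic}
A framed module $\tilde A$ is generic if and only if $\len\Hom(A,\tilde A)\le\kappa+e$ for all framed $A$.
\end{lemma}

\begin{proof}
If $\tilde A$ is generic, then $g$ is determined by $\lambda$ in \eqref{eq-scalar}, and Lemma~\ref{lem-system} gives the bound. If it is not, let $A$ be generated with the same $V_1,V_2,V_3,H$ and with $V_4=0$. The maps of systems include the scalars, and also a nonzero $g$ with $\tilde ag=\tilde bg=0$, which is not a scalar. So the bound fails.
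\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ring}(2)]
By Lemma~\ref{lem-generic}, $\Phi$ and $\Phi^{-1}$ preserve generic objects. For generic $A$, the basis of $W$ dual to $a,b$ identifies $(V;V_1,V_2,V_3,H)$ with one fixed system. By \eqref{eq-scalar}, the endomorphisms of the latter are the scalars. Hence $V_4$ defines a submodule $\sigma(A)$ of a fixed module $H\cong\Lambda^3$. For generic $M$ and $N$, Lemma~\ref{lem-system} shows that
$$[M,N]=\kappa+e\quad\Longrightarrow\quad\sigma(M)\subset\sigma(N),$$
and that the converse holds if $M$ is generated.

For each $U\subset\Lambda^3$ choose a generated generic embedding $G_U$ with $\sigma(G_U)=U$, and put $\chi(U)=\sigma(\Phi G_U)$. The map $\chi$ preserves inclusions. It also preserves lengths, since $\Phi$ preserves $d_{I_4}$. Define $G'_{U'}$ and $\chi'$ in the same way over $\Lambda'=R'/(p'^e)$, using $\Phi^{-1}$. Then
$$[\Phi^{-1}G'_{\chi(U)},G_U]=[G'_{\chi(U)},\Phi G_U]=\kappa+e.$$
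So $\chi'\chi(U)\subset U$, and equality holds by length. By symmetry, $\chi$ is an isomorphism between the submodule lattices of $\Lambda^3$ and $\Lambda'^3$.

The rest is von Staudt's classical construction; see also \cite{baer}. Let $b_1,b_2,b_3$ be a basis of $\Lambda^3$. The modules $\chi(\Lambda b_i)$ are uniserial of length $e$ and have direct sum $\Lambda'^3$, so they are spanned by the members of a basis $b'_1,b'_2,b'_3$. The complements of $\Lambda b_j$ in $\Lambda b_i\oplus\Lambda b_j$ are the modules $L_{ij}(x)=\Lambda(b_i-xb_j)$. Thus $\chi$ induces bijections $\chi_{ij}:\Lambda\to\Lambda'$ which preserve units. After rescaling $b_2'$ and $b_3'$ we have $\chi_{12}(1)=\chi_{13}(1)=1$.

For distinct $i,j,l$ the identity
$$L_{il}(xy)=(L_{ij}(x)+L_{jl}(y))\cap(\Lambda b_i+\Lambda b_l)$$
gives $\chi_{il}(xy)=\chi_{ij}(x)\chi_{jl}(y)$. It follows that all $\chi_{ij}$ fix $1$, coincide, and are multiplicative. They are additive because
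$$L_{12}(x+y)=\big((L_{12}(x)+\Lambda b_3)\cap(L_{13}(1)+\Lambda b_2)+L_{32}(y)\big)\cap(\Lambda b_1+\Lambda b_2).$$
Hence $\Lambda\cong\Lambda'$.
\end{proof}

\section{Example: Birkhoff's family}

Let $B=Rx\oplus Ry\oplus Rz$ have type $(6,4,2)$. For $\lambda\not\equiv0,1$ modulo $p$, let $M_\lambda$ be given by the submodule generated by
$$p^2x+py+z\qquad\text{and}\qquad p^2y+\lambda pz.$$
The submodule and the factor both have type $(4,2)$. The LR-tableau does not depend on $\lambda$; here dots stand for the boxes without an entry:
$$\begin{matrix}\cdot&\cdot&1\\ \cdot&\cdot&2\\ \cdot&1\\ \cdot&3\\2\\4\end{matrix}$$
In the sequence of Theorem~\ref{thm-pickets}, the summands $P^2_0$ and $P^1_1$ of the last term split off, since the sequence splits on ambient modules and on submodules. What remains is
$$0\to M_\lambda\to P^4_0\oplus P^2_2\oplus P^6_4\oplus P^3_1\oplus P^5_2\oplus P^4_3\to P^4_1\oplus P^3_2\oplus P^5_3\to0.$$
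So the tableau gives the terms, and the parameter $\lambda$ is carried by the matrix of the last map.

To compare $\mathbb Z_{(p)}$ with $\mathbb F_p[[T]]$ for $n\le8$ we take $e=1$ in Lemma~\ref{lem-good}. The tiling then passes through $(1,8,3,4,5,6,7,2)$ and $(1,8,6,5,4,3,7,2)$. Except at the vertices $\{1,4,8\}$, $\{1,5,8\}$ and $\{1,4,5,8\}$, multiplication by $p$ on a pole factors through a boundary pole. Once the at most three critical blocks are in standard form, only matrices over $\mathbb F_p$ are left.

\end{document}
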